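\documentclass[11pt]{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A short proof of equidistribution]{A short proof of equidistribution for hyperbolic groups in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gekhtman, Taylor and Tiozzo showed that Ces\`aro averages over the spheres of a Zariski dense hyperbolic group converge to Haar measure along every infinite orbit in a homogeneous space. We give a short proof of their theorem in its most general form. Spheres are compared with a random walk only through an upper bound, and the limit is identified by a Hilbert space argument.
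\end{abstract}

\maketitle

\section{Introduction}

Since the work of Guivarc'h \cite{Gui} and Nevo--Stein \cite{NS} on free groups, spheres in a word metric have served as the time intervals of many ergodic theorems. Let $\Gamma$ be an infinite group with a finite generating set $S = S^{-1}$, let $|g|$ be the word length, and put $S_n = \{g \in \Gamma : |g| = n\}$. If $\Gamma$ acts on a space $X$, then a point $x \in X$ and a function $f$ on $X$ determine the averages
\[
c_N(f) := \frac{1}{N} \sum_{n=1}^{N} \frac{1}{\# S_n} \sum_{g \in S_n} f(g^{-1}x).
\]
When $\Gamma$ is hyperbolic, the action preserves a probability measure and $f$ is bounded and measurable, these converge for almost every $x$, by Bufetov--Khristoforov--Klimenko \cite{BKK} and Pollicott--Sharp \cite{PS}.

\smallskip
On homogeneous spaces one can say what happens at every point. Throughout, $G$ is a real Lie group, $\Lambda < G$ is a lattice, and $\Gamma$ acts on $X = G/\Lambda$ through a homomorphism $\rho \colon \Gamma \to G$. Building on the work of Benoist--Quint \cite{BQ} and B\'enard--de Saxc\'e \cite{BdS} on random walks, Gekhtman, Taylor and Tiozzo \cite{GTT} obtained the three theorems below. The purpose of this note is to give them a simpler proof.

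\begin{theorem} \label{th:main}
Assume that $G$ is connected, semisimple and has no compact factors, that $\Lambda$ is irreducible, that $\Gamma$ is hyperbolic, and that $\Ad \rho(\Gamma)$ is Zariski dense in $\Ad G$. Let $\nu_X$ be the Haar probability measure on $X$. If $\Gamma x$ is infinite, then for every choice of $S$ and every $f \in C_c(X)$,
\[
c_N(f) \to \int f \, d\nu_X .
\]
\end{theorem}

For arbitrary $G$ and $\Lambda$, Zariski density is replaced by the following condition:
\begin{itemize}
\item[(Z)] the Zariski closure of $\Ad \rho(\Gamma)$ in $\mathrm{GL}(\mathfrak g)$ is a Zariski connected semisimple group with no compact factors.
\end{itemize}
Under (Z), each orbit closure $Y = \overline{\Gamma x}$ is homogeneous and carries a Haar probability measure $\nu_Y$; see Section \ref{sec:walks}.

\begin{theorem} \label{th:general}
Assume that $\Gamma$ is hyperbolic, that \textup{(Z)} holds, and that $Y = \overline{\Gamma x}$ is connected. Then $c_N(f) \to \int f \, d\nu_Y$ for every choice of $S$ and every $f \in C_c(X)$.
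\end{theorem}

In the last version hyperbolicity gives way to a combinatorial hypothesis, recalled in Section \ref{sec:combings}. For suitable generators it is also satisfied by many relatively hyperbolic groups and right-angled Artin and Coxeter groups \cite{GTT20, GTT22}.

\begin{theorem} \label{th:thick}
Assume that $(\Gamma, S)$ admits a thick geodesic combing, that \textup{(Z)} holds, and that $Y = \overline{\Gamma x}$ is connected. Then $c_N(f) \to \int f \, d\nu_Y$ for every $f \in C_c(X)$.
\end{theorem}

The proof in \cite{GTT}, which is the only earlier one we know, begins with the almost sure equidistribution of random walk trajectories. This is transferred to Markov chains by a renewal argument, a method also used by Prohaska--Sert \cite{PrS}. The exact limit is then carried through three successively larger classes of graphs: primitive, semisimple and almost semisimple. These steps require a decomposition of paths according to the time spent outside a maximal component, tail estimates for that decomposition, and a total variation estimate from \cite{GTT22}.

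We use the same random walk theorem, but draw from it only ergodicity and the inequality
\[
\limsup_{N \to \infty} c_N(f) \leq K \int f \, d\nu_Y \qquad (f \geq 0)
\]
for some constant $K$ (Proposition \ref{prop:upper}). Since the value of $K$ does not matter, we are free to overcount, and the loops at a single vertex of the combing suffice. The inequality permits approximation in $L^2(\nu_Y)$ even though the point $x$ is fixed. We can then follow Riesz's proof \cite{Riesz} of the mean ergodic theorem: averages of coboundaries telescope, and coboundaries are dense (Lemma \ref{lem:dense}). This treats all thick combings at once. It needs no statement about individual trajectories, none of the three reductions, and not even the fact that a thick combing is almost semisimple.

\smallskip
Several of the tools are borrowed. Thickness and the first return walk on loops come from \cite{GTT20, GTT22}, and Neumann's lemma was applied to combings by Gou\"ezel--Math\'eus--Maucourant \cite{GMM}. Lemma \ref{lem:walk} is a form of \cite[Lemma 3.2]{GTT}, which we reprove by the same dimension count. Operators like the one in Section \ref{sec:proof}, and the use of strict convexity to find invariant vectors, are familiar from mean ergodic theorems for free groups and Markov averages \cite{Gui, Buf}. Our contribution is the upper bound and its use to turn such an $L^2$ argument into a statement at a prescribed point. The separate results of \cite{GTT} on tori and on random geodesic rays are not considered here.

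\section{Geodesic combings} \label{sec:combings}

We follow the conventions of \cite{GTT20}. Let $D$ be a finite directed graph with vertex set $V$, in which every vertex can be reached from an initial vertex $v_0$ and every edge $e$ has a label $\bar e \in S$. A path $w = e_1 \cdots e_n$ has length $|w| = n$ and represents the element $\bar w = \bar e_1 \cdots \bar e_n$. We call $D$ a \emph{geodesic combing} of $(\Gamma, S)$ if, for each $n$, the map $w \mapsto \bar w$ is a bijection from the paths of length $n$ starting at $v_0$ onto $S_n$. We then write $[g] \in V$ for the endpoint of the path from $v_0$ representing $g$. By prepending a fixed path from $v_0$, one sees that the paths of length $n$ from any given vertex represent distinct elements of $S_n$.

\subsubsection*{Growth of spheres}
Let $A_{uv}$ be the number of edges from $u$ to $v$, and let $\lambda$ be the spectral radius of the matrix $A$. As $\Gamma$ is infinite, $\lambda \geq 1$. A \emph{component} is a class $C$ of mutually reachable vertices. The matrix $A$ is block triangular, with one diagonal block $A_C$ for each component. By the Perron--Frobenius theorem, the spectral radius $\lambda_C \leq \lambda$ of $A_C$ has an eigenvector $r$ with
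\begin{equation} \label{eq:PF}
\sum_{v \in C} A_{uv} r_v = \lambda_C r_u, \qquad r_u > 0 \qquad (u \in C),
\end{equation}
and each eigenvalue of $A_C$ of modulus $\lambda_C$ is $\lambda_C$ times a root of unity. At least one component has $\lambda_C = \lambda$. Such components, and their vertices, are called \emph{maximal}.

\begin{lemma} \label{lem:growth}
We have $\# S_n \geq \lambda^n$ for all $n$, and there is an integer $p \geq 1$ such that $\# S_{n+p} / \# S_n \to \lambda^p$.
\end{lemma}

\begin{proof}
Each row sum of $A^n$ is at most $\# S_n$, which gives the inequality. Choose $p$ so that $z^p = \lambda^p$ for every eigenvalue $z$ of $A$ with $|z| = \lambda$. Since $\# S_n$ is the sum of row $v_0$ of $A^n$, the Jordan form shows that on each residue class modulo $p$ we have $\lambda^{-n} \# S_n = P(n) + o(1)$ for some polynomial $P$. The inequality forces $P \neq 0$, so $(P(n+p) + o(1))/(P(n) + o(1)) \to 1$.
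\end{proof}

\subsubsection*{Loops and thickness}
Let $\Gamma_v \subset \Gamma$ be the semigroup of elements represented by loops at $v$, and let $H_v$ be the group it generates. The combing is \emph{thick} if each maximal vertex $v$ admits a finite set $B \subset \Gamma$ with $\Gamma = B \Gamma_v B$.

\begin{lemma} \label{lem:index}
If the combing is thick and $v$ is maximal, then $H_v$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
The finitely many cosets $(a H_v a^{-1}) ab$, with $a, b \in B$, cover $\Gamma$. By Neumann's lemma \cite{Neu}, a group is never a finite union of cosets of subgroups of infinite index.
\end{proof}

\section{Random walks on finite index subgroups} \label{sec:walks}

A closed set $Z \subset X$ is a \emph{finite volume homogeneous subspace} if the group $\{g \in G : gZ = Z\}$ is transitive on $Z$ and preserves a probability measure $\nu_Z$ on it, which is then unique. Our dynamical input is the following.

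\begin{theorem}[{Benoist--Quint \cite{BQ}, B\'enard--de Saxc\'e \cite[Theorem C]{BdS}}] \label{th:BQ}
Let $\mu$ be a probability measure on $\Gamma$ with $\sum_g \mu(g) \log \| \Ad \rho(g) \| < \infty$, and suppose that the group $H$ generated by its support satisfies \textup{(Z)} in place of $\Gamma$. Then for every $y \in X$:
\begin{enumerate}
\item $Z = \overline{Hy}$ is a finite volume homogeneous subspace, and $H$ is ergodic on $(Z, \nu_Z)$;
\item $\frac1N \sum_{k=0}^{N-1} \mu^{*k} * \delta_y \to \nu_Z$ in the weak-$*$ topology.
\end{enumerate}
\end{theorem}

In \cite{BdS} this is phrased for the semigroup generated by the support of $\rho_*\mu$. That semigroup lies in $\overline{\rho(H)}$, and its orbit closure is shown there to have a stabilizer containing it, hence containing $\rho(H)$; this gives the form above. As the limit in (2) is a probability measure, the convergence holds against all bounded continuous functions.

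\smallskip
From now on we assume that (Z) holds and that $Y = \overline{\Gamma x}$ is connected. Theorem \ref{th:BQ}, applied to the uniform measure on $S$, shows that $Y$ is a finite volume homogeneous subspace. We write $\nu = \nu_Y$. The group $\Gamma$ acts unitarily on $L^2(Y,\nu)$ by $(g\varphi)(y) = \varphi(g^{-1}y)$.

\begin{lemma} \label{lem:walk}
Let $\mu$ be a probability measure on $\Gamma$ with $\sum_g \mu(g) |g| < \infty$, whose support generates a subgroup $H$ of finite index. Then $\frac1N \sum_{k=0}^{N-1} \mu^{*k} * \delta_y \to \nu$ for every $y \in \Gamma x$. Moreover, every finite index subgroup of $\Gamma$ is ergodic on $(Y, \nu)$.
\end{lemma}

\begin{proof}
The Zariski closure of $\Ad\rho(H)$ has finite index in that of $\Ad\rho(\Gamma)$, which is Zariski connected, so the two are equal. Also $\log \|\Ad\rho(g)\| = O(|g|)$. Thus Theorem \ref{th:BQ} applies to $\mu$ and $Z = \overline{Hy}$. Being closed orbits of Lie groups, $Z \subset Y$ are closed submanifolds of $X$. Finitely many translates of $Z$ cover $Y$, so $\dim Z = \dim Y$, and $Z$ is open and closed in $Y$. Hence $Z = Y$, which gives the convergence and the ergodicity of $H$. Every finite index subgroup is finitely generated, and so occurs as $H$ for some $\mu$.
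\end{proof}

\section{From random walks to an upper bound for spheres} \label{sec:upper}

Fix a thick geodesic combing of $(\Gamma, S)$.

\begin{proposition} \label{prop:upper}
There is a constant $K$ such that every bounded continuous function $\varphi \geq 0$ on $Y$ satisfies
\[
\limsup_{N \to \infty} c_N(\varphi) \leq K \int \varphi \, d\nu .
\]
\end{proposition}

\begin{proof}
Pick a vertex $v$ in a maximal component $C$, and give each edge $u \to u'$ of $C$ the probability $r_{u'}/(\lambda r_u)$. By \eqref{eq:PF} this defines an irreducible finite Markov chain, that of Parry \cite{Parry}, in which a loop $\ell$ has probability $\lambda^{-|\ell|}$. Such a chain returns to $v$ almost surely and in finite expected time. Therefore
\[
\mu := \sum_{\ell \text{ first return loop at } v} \lambda^{-|\ell|} \, \delta_{\bar\ell^{-1}}
\]
is a probability measure with $\sum_g \mu(g)|g| < \infty$. Its support generates $H_v$, so by Lemma \ref{lem:index} we may apply Lemma \ref{lem:walk} to it. A loop at $v$ of length at most $M$ splits uniquely into at most $M$ first return loops, whence
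\begin{equation} \label{eq:loops}
\sum_{\ell \text{ loop at } v, \ |\ell| \leq M} \lambda^{-|\ell|} \, \delta_{\bar\ell^{-1}} \ \leq \ \sum_{k=0}^{M} \mu^{*k} .
\end{equation}

By thickness, each $g \in \Gamma$ can be written as $a \bar\ell b$, where $\ell$ is a loop at $v$ and $a, b$ lie in a fixed finite set $B$. Put $m = 2 \max_{b \in B} |b|$. Then $|\ell| = |\bar\ell| \leq |g| + m$, so by Lemma \ref{lem:growth}
\[
\frac{\varphi(g^{-1}x)}{\# S_{|g|}} \leq \lambda^{m} \, \lambda^{-|\ell|} \, (b\varphi)(\bar\ell^{-1} a^{-1} x).
\]
The triple $(a, \ell, b)$ determines $g$. Summing over $1 \leq |g| \leq N$ and using \eqref{eq:loops}, we get
\[
c_N(\varphi) \leq \lambda^m \sum_{a, b \in B} \frac1N \sum_{k=0}^{N+m} \int b\varphi \ d(\mu^{*k} * \delta_{a^{-1}x}).
\]
By Lemma \ref{lem:walk} and the invariance of $\nu$, the right side tends to $\lambda^m (\# B)^2 \int \varphi \, d\nu$.
\end{proof}

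\section{From the upper bound to equidistribution} \label{sec:proof}

We now let the test function depend on a vertex of the combing. Let $\mc H$ be the Hilbert space of families $\Phi = (\Phi_v)_{v \in V}$ of complex functions $\Phi_v \in L^2(Y,\nu)$, each of integral zero. Consider the bounded operator $T$ on $\mc H$ and its adjoint, given by the sums over edges
\[
(T\Phi)_u = \frac1\lambda \sum_{e \colon u \to v} \bar e \, \Phi_v, \qquad
(T^*\Phi)_v = \frac1\lambda \sum_{e \colon u \to v} \bar e^{-1} \Phi_u .
\]
Let $p$ be as in Lemma \ref{lem:growth}.

\begin{lemma} \label{lem:dense}
The operator $1 - T^p$ has dense range in $\mc H$.
\end{lemma}

\begin{proof}
Otherwise its adjoint $\prod_{\zeta^p = 1} (1 - \zeta^{-1} T^*)$ is not injective, so $T^* h = \zeta h$ for some nonzero $h \in \mc H$ and some $\zeta$ with $\zeta^p = 1$. Among the components on which $h$ is not identically zero, choose one, $C$, that cannot be reached from any of the others. Then
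\begin{equation} \label{eq:eigen}
\zeta \lambda h_v = \sum_{e \colon u \to v, \ u \in C} \bar e^{-1} h_u \qquad (v \in C).
\end{equation}
The triangle inequality gives $\lambda \|h_v\|_2 \leq \sum_{u \in C} \|h_u\|_2 A_{uv}$. Multiplying by $r_v$, summing over $v \in C$ and using \eqref{eq:PF}, we find
\[
0 < \lambda \sum_{v \in C} r_v \|h_v\|_2 \leq \lambda_C \sum_{u \in C} r_u \|h_u\|_2 .
\]
Thus $C$ is maximal, and each of these triangle inequalities is an equality. In a Hilbert space this forces each nonzero term on the right of \eqref{eq:eigen} to be a positive multiple of the sum, hence of $\zeta h_v$.

Fix $v \in C$ with $h_v \neq 0$. Following a loop $\ell$ at $v$ one edge at a time, we see that $\bar\ell^{-1} h_v$ is a positive multiple of $\zeta^{|\ell|} h_v$. The norms agree, so $\bar\ell^{-1} h_v = \zeta^{|\ell|} h_v$. Consequently $h_v$ is fixed by a subgroup of index at most $p$ in $H_v$. By Lemmas \ref{lem:index} and \ref{lem:walk} that subgroup is ergodic, so $h_v$ is constant. As its integral is zero, $h_v = 0$, a contradiction.
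\end{proof}

\begin{proof}[Proof of Theorem \ref{th:thick}]
Let $\mc C \subset \mc H$ be the dense, $T$-invariant subspace of families of bounded continuous functions. For $\Phi \in \mc C$ set
\[
\sigma_n(\Phi) := \frac{1}{\# S_n} \sum_{g \in S_n} \Phi_{[g]}(g^{-1}x), \qquad
M_N(\Phi) := \frac1N \sum_{n=1}^N \sigma_n(\Phi).
\]
It suffices to show that $M_N(\Phi) \to 0$ for all $\Phi \in \mc C$, because the family with $\Phi_v = f - \int f \, d\nu$ for every $v$ has $M_N(\Phi) = c_N(f) - \int f \, d\nu$.

Let $\Psi \in \mc C$. Each element of $S_{n+1}$ is uniquely of the form $g \bar e$, with $g \in S_n$ and $e$ an edge leaving $[g]$, and $[g\bar e]$ is the endpoint of $e$. This says that $\lambda \, \# S_n \, \sigma_n(T\Psi) = \# S_{n+1} \, \sigma_{n+1}(\Psi)$. The sequence $\sigma_n(\Psi)$ is bounded, so iterating and using Lemma \ref{lem:growth} gives
\[
\sigma_n(T^p \Psi) = \frac{\# S_{n+p}}{\lambda^p \, \# S_n} \, \sigma_{n+p}(\Psi) = \sigma_{n+p}(\Psi) + o(1).
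\]
Hence $M_N(\Psi - T^p\Psi) \to 0$, by telescoping.

Now let $\Phi \in \mc C$ and $\epsilon > 0$. By Lemma \ref{lem:dense} and the density of $\mc C$, we can write $\Phi = \Psi - T^p \Psi + R$ with $\Psi, R \in \mc C$ and $\sum_v \|R_v\|_2 < \epsilon$. Since $|M_N(R)| \leq \sum_v c_N(|R_v|)$, Proposition \ref{prop:upper} yields
\[
\limsup_{N \to \infty} |M_N(\Phi)| = \limsup_{N \to \infty} |M_N(R)| \leq K \sum_{v \in V} \int |R_v| \, d\nu \leq K \epsilon . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
A hyperbolic group has a geodesic combing for every $S$, by Cannon \cite{Cannon}. If the group is nonelementary, the combing can be taken to be thick \cite[Lemma 8.1]{GTT22}, and Theorem \ref{th:thick} applies.

There remains the degenerate case in which $\Gamma$ has an infinite cyclic subgroup $\langle t \rangle$ of finite index. The combing need not be thick here, but thickness entered only through Lemma \ref{lem:index} and Proposition \ref{prop:upper}, and both conclusions still hold. First, if $v$ is maximal then $H_v$ is infinite, so it has finite index. Second, there are a finite set $B$ and an integer $L$ such that each $g \neq 1$ equals $t^k b$ with $b \in B$ and $|k| \leq L|g|$. For bounded continuous $\varphi \geq 0$, Lemma \ref{lem:walk} with $\mu = \delta_{t}$ and $\mu = \delta_{t^{-1}}$ then gives
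\[
c_N(\varphi) \leq \frac1N \sum_{b \in B} \sum_{|k| \leq LN} (b\varphi)(t^{-k}x) \to 2L \, \# B \int \varphi \, d\nu . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The groups $\Ad\rho(\Gamma)$ and $\Ad G$ have the same Zariski closure, so (Z) holds. Under the stated hypotheses on $G$, $\Lambda$ and $\rho$, every $\Gamma$-orbit in $X$ is finite or dense \cite[Corollary 1.8]{BQ}. Thus $Y = X$, which is connected, and Theorem \ref{th:general} applies.
\end{proof}

\end{document}
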